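# Generalized Min-Cost Problems for Regular Functions with Increment and Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alur, D'Antoni, Deshmukh, Raghothaman and Yuan solved the min-cost problem for cost register automata with past, future or global discounts. They left open whether it is decidable for all regular functions with increment and scaling, and whether global discounts admit a strongly polynomial algorithm. We show that every regular function with nonnegative costs and scaling factors in $[0,1]$ has a rational, computable infimum, and that it is decidable whether the infimum is attained. Once the factor $2$ is also allowed, no algorithm distinguishes infimum $0$ from infimum at least $1$. This also settles the zero isolation problem for copyless linear cost register automata. For global discounts, the minimum can be found with $n^{O(\log n)}$ operations, and the exponent is optimal under the Exponential Time Hypothesis.

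## 1 Introduction

### 1.1 Motivation

Shortest-path algorithms work because a cheapest path is made of cheapest subpaths. This remains true when each step discounts everything paid earlier, or everything to be paid later. Alur et al. [1] used it to minimize past-discount and future-discount cost register automata (CRAs) in polynomial time. For global discounts, which apply to the whole path, they gave an NP bound and a pseudo-polynomial algorithm.

All three models compute *regular functions with increment and scaling*. Such a function builds a term out of the operations $+c$ and $*d$ using copyless registers, and then evaluates it. One input symbol may contribute to several distant places in the term, so a subpath can no longer be judged by a single number. Decidability of the min-cost problem for this class was left open in [1], with the suggestion that efficient approximation should be possible.

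### 1.2 Contributions

In Section 3 we extend the solvability of the min-cost problem to all regular functions over the discount model $(\mathbb Q^+,+c,[0,1],*d)$ of [1]. The main step is a structure theorem: an optimal input of length $n$ can be chosen as a product of $O(\sqrt{\log n})$ powers of short words.

In Section 4 we show that the bound on the scaling factors is essential. With factors $2$ and $1/2$, the infimum cannot even be approximated. The proof also answers questions of Czerwiński et al. [4] and Almagor et al. [2].

In Section 5 we determine the complexity of global discounts under the Exponential Time Hypothesis (ETH). The lower bound also shows that the $n^{O(\log n)}$ algorithm of Nikolova et al. [13] for stochastic shortest paths is optimal under ETH.

## 2 Regular Cost Functions

### 2.1 Machine Model

The inc-scale grammar is $t:=+(t,c)\mid *(t,d)\mid c$, with rational constants. A streaming string-to-tree transducer (SSTT) over this grammar is a deterministic automaton whose registers hold such terms, possibly with a hole "?" as the leaf. Updates and outputs use the grammar and substitution into holes. They are *copyless*: each register is used at most once per step. The regular functions are those obtained by evaluating the output.

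Read from root to leaf, a term is a word over a finite alphabet $\Gamma$ of affine maps. A constant leaf $c$ is the letter $t\mapsto c+t$ followed by $t\mapsto 0$, and substitution is concatenation. A word $u$ acts by composition, leftmost letter outermost. We write $u(t)=c(u)+d(u)t$ and call $d(u)$ the *slope*. Thus
$$c(uv)=c(u)+d(u)c(v),\qquad d(uv)=d(u)d(v).$$
An input with output $u$ costs $c(u)$.

An SSTT is *discounted* if its constants are nonnegative and its scaling factors lie in $[0,1]$. For example, the update $x:=*(x[+(?,1)],1/2)$ with output $x[1]$ maps $a^n$ to $(n+1)/2^n$. So the infimum need not be attained.

Until the end of Section 3, fix a discounted SSTT with $k\ge1$ registers. Nothing after the first letter $t\mapsto0$ affects the cost. The machine can remember which registers contain this letter and keep only what precedes it. We therefore assume that all slopes are positive. Letters of slope less than $1$ are called *discounts*, and $\lambda\in(0,1)$ is an upper bound on their slopes.

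### 2.2 Ordered Form

We replace the SSTT by a finite directed multigraph with edge set $E$. Every vertex has an arity at most $k$. There is a source of arity $0$ and a sink of arity $1$. An edge from arity $r$ to arity $r'$ carries $r'$ words over $\Gamma\cup\{x_1,\dots,x_r\}$, the new register contents. Their concatenation contains each $x_i$ exactly once, in increasing order.

To construct the graph, let a vertex be a state together with a list of distinct registers: those that will reach the output, in the order in which they appear there. Given a transition and a list at its target, the registers mentioned in the updates of that list form the list at its origin. They are distinct by copylessness. Edges from the source carry the initial contents, and edges to the sink carry the output expressions.

Paths are words over $E$, and a *run* is a path from source to sink. Since the lists are determined backwards from the end, runs correspond to inputs in the domain and have the same outputs. We write $f(w)$ for the cost of a run $w$.

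### 2.3 Flows and Loops

Composing updates, a path $Z$ from arity $r$ to arity $r'$ also carries $r'$ words. Its *flow* is the nondecreasing map sending $i$ to the index of the word containing $x_i$. Its *rank* is the size of the image of the flow. A factor of $Z$ has at least the rank of $Z$.

The variables cut the $r'$ words into $r+r'\le 2k$ words over $\Gamma$, the *pieces* of $Z$. In a run containing $Z$, they appear as disjoint factors of the output. Replacing $Z$ by a path with the same endpoints and flow replaces just these factors.

Let $z$ be a nonempty path of rank $\rho$, and let $J$ be the image of its flow. A path $y$ is a *$z$-loop* if $zy$ is a path of rank $\rho$ with suffix $z$.

**Lemma 1 (Loops).** *For each $z$-loop $y$ there are words $u_1(y),\dots,u_{2\rho}(y)$ over $\Gamma$ with the following property. When read directly after $z$, the path $y$ leaves the registers outside $J$ unchanged, and replaces the content $X$ of the $j$-th register of $J$ by $u_{2j-1}(y)\,X\,u_{2j}(y)$. Products of $z$-loops are $z$-loops.*

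**Proof.** After $z$, the registers outside $J$ hold words that depend only on $z$. They hold the same words after $zy$. The image of the flow of $zy$ lies in $J$ and has $\rho$ elements. So the flow of $y$ maps $J$ onto $J$ and, being nondecreasing, fixes it pointwise. Both claims follow. □

In a run containing $zy$, the words $u_i(y)$ appear in the output disjointly and in the order of $i$. Moreover $u_i(yy')$ is $u_i(y)u_i(y')$ for even $i$, and $u_i(y')u_i(y)$ for odd $i$.

If $v$ is a closed path, the flow of $v^k$ is idempotent, because orbits of a nondecreasing map are monotone. Hence $v^k$ is a $v^k$-loop.

## 3 Regular Functions with Discounts

**Theorem 2 (Min-Cost for Discounted Regular Functions).** *Let $f$ be given by a discounted SSTT with nonempty domain. Then $\inf f$ is a rational number that can be computed, and it is decidable whether it is attained. In particular, for rational $K$ one can decide whether $f$ takes a value $\le K$, and whether it takes a value $<K$.*

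The proof occupies this section. Every constant in it, including those behind $O(\cdot)$ and "large", is computable from the machine and the stated parameters. We write $\lg n=\log_2(n+2)$.

### 3.1 Minimal Runs

Order runs by cost, then by length, then lexicographically. A run $w$ is *minimal* if it is first among the runs of length at most $|w|$. Let $f_n$ be the least cost of a run of length at most $n$. It is attained by a minimal run.

**Lemma 3 (Convergence).** *There is $\varepsilon>0$ such that $f_n\le\inf f+2^{-\varepsilon n}$ for all large $n$.*

**Proof.** Take a run $w$ and $t\ge1$. The *head* of the output is its shortest prefix with $t$ discounts, or the whole output if there is no such prefix. Mark the at most $t$ positions of $w$ that produce the discounts of the head.

Let $Z$ be a maximal unmarked factor. Label each cut of $Z$ by its vertex and the flows of the two parts. If $|Z|$ exceeds a constant, then $Z=\alpha v\beta$, where $v$ is nonempty and the two cuts have equal labels. Thus $\alpha$ and $\alpha v$ have the same flow, and so do $v\beta$ and $\beta$. It follows that $\alpha\beta$ has the flow of $Z$, and each letter produced by $\alpha$ or $\beta$ stays in the same piece when $v$ is deleted.

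A piece of $Z$ lies either after the head or inside it. In the second case all its letters have slope $1$, so their order is irrelevant. Deleting $v$ therefore keeps the discounts of the head and does not increase its cost. By repeating this we reach a run of length $O(t)$ and cost at most $f(w)+O(t)\lambda^t$. Choose $t$ proportional to $n$. □

**Lemma 4 (Gaps).** *For every finite $A\subset\mathbb Q$ and every $s$ there is $\gamma>0$ with the following property. If $\alpha_1,\dots,\alpha_s\in A$ and $p_1,\dots,p_s$ are prefixes of $u\in\Gamma^*$, then $\sum_i\alpha_id(p_i)$ is zero or has absolute value at least $\gamma\,d(u)$.*

**Proof.** Sort the prefixes by length and put $r_j=\sum_{i\le j}\alpha_id(p_i)/d(p_j)$. Then $r_{j+1}=r_j/e_j+\alpha_{j+1}$, where $e_j\le1$ is a product of slopes of letters.

We claim that $r_j$ has only finitely many possible values in each interval $[-R,R]$, all in a computable finite set. This is clear for $j=1$. If $|r_{j+1}|\le R$, then $|r_j|\le|r_j|/e_j\le R+\max_{\alpha\in A}|\alpha|$, so $r_j$ lies in a finite set. If $r_j\ne0$, this also bounds $e_j$ from below, which leaves finitely many choices for it. The claim follows, and it bounds the nonzero values of $|r_s|$ from below. □

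### 3.2 Moving Loops

We compare a minimal run with the two runs obtained by replacing a factor $ysy$ by $syy$ or by $yys$. If $ys\ne sy$, one of the two is lexicographically smaller than the original. So the three costs cannot all be equal.

**Lemma 5 (Repeated Patterns).** *Let $y,s$ be $z$-loops with $ys\ne sy$. There is $m$ such that no minimal run has a factor $zx$ in which $x$ is a product of $z$-loops, $m$ of which equal $ysy$.*

**Proof.** Let $\alpha_i=u_i(y)$, $\beta_i=u_i(s)$ and $K_i=c(\alpha_i\beta_i)-c(\beta_i\alpha_i)$. Consider one occurrence of $ysy$. The two replacements turn the corresponding output factor $\alpha_i\beta_i\alpha_i$ into $\beta_i\alpha_i\alpha_i$ and $\alpha_i\alpha_i\beta_i$, in some order. Its slope is unchanged. Its contribution to the cost changes by $-W_iK_i$ and $W_id(\alpha_i)K_i$ respectively, where $W_i$ is the slope of the output preceding it.

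By minimality some $K_i$ is nonzero. Take the least such $i$. Then $\alpha_i\beta_i$ contains a discount. Choose the occurrence whose factor is leftmost in $u_i(x)$, so that $W_j\le\lambda^mW_i$ for all $j>i$. One replacement makes the $i$-th change negative. For large $m$ this outweighs all later changes, contradicting minimality. □

We next treat long powers. Fix $P$. A factorization
$$Z=s_0v_1^{n_1}s_1\cdots v_r^{n_r}s_r$$
is *$C$-separated* if each $v_a$ is the $k$-th power of a closed path of length at most $P$, and
$$n_a\ge C(B+\lg|Z|)\ \text{ for all }a,\qquad\text{where } B=r+\textstyle\sum_a|s_a|.$$

**Lemma 6 (Separation).** *For all $P,C$ there is $D$ with the following property. Let a path $Z$ be a product of $m$ powers of words of length at most $P$, and let $\theta=(Dm)^{m+1}\lg|Z|$. Then $Z$ has a $C$-separated factorization with $B\le\theta$. Its powers are the prefixes $(v^k)^{\lfloor n/k\rfloor}$ of some of the given powers $v^n$, including all those with $n>\theta$.*

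**Proof.** Put $\theta_i=(Dm)^i\lg|Z|$. One of the intervals $(\theta_i,\theta_{i+1}]$, $0\le i\le m$, contains none of the $m$ exponents. Use the powers whose exponent exceeds $\theta_{i+1}$. Then $B+\lg|Z|\le3kPm\theta_i$ and $n_a\ge Dm\theta_i/k-1$, so any large $D$ works. □

Suppose a factor $Z$ of a run $w$ has a $C$-separated factorization, with $C\ge2$. By Lemma 1, the output of $w$ arises from a word independent of the exponents by inserting the *blocks* $u_i(v_a)^{n_a-1}$ at fixed places. We call this word the $i$-th block of $a$. Each block lies in a piece of $Z$, and these pieces have $O(B)$ letters outside the blocks.

Write the output as $A_0U_1A_1\cdots U_hA_h$, where $U_1,\dots,U_h$ are the blocks of slope less than $1$. Let $p_l$ be the fixed point of $U_l$. It is the fixed point of some $u_i(v_a)$, so it belongs to a finite set. Put $p_0=p_{h+1}=0$. Using $U_l(t)=p_l+d(U_l)(t-p_l)$ repeatedly gives
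$$f(w)=\sum_{l=0}^h\Lambda_lG_l,\qquad\Lambda_l=d(A_0U_1\cdots A_{l-1}U_l),\qquad G_l=A_l(p_{l+1})-p_l.\tag{1}$$

We use three properties of this expansion. The implied constants depend on $P$ but not on $C$.

**(E1)** We have $h=O(B)$ and $\Lambda_{l+1}\le\Lambda_l\,d(A_l)\,\lambda^{C(B+\lg|Z|)-1}$.

**(E2)** Adding $t_a\ge-1$ to each $n_a$ turns the $l$-th term of (1) into
$$\Lambda_l\prod_a\mu_{l,a}^{t_a}\Big(G_l+\sum_at_aH_{l,a}\Big).$$
Here $\mu_{l,a}$ is the product of $d(u_i(v_a))$ over the blocks of $a$ among $U_1,\dots,U_l$. It belongs to a finite set and is nonincreasing in $l$. The number $H_{l,a}\ge0$ is the sum, over the blocks of $a$ inside $A_l$, of $c(u_i(v_a))$ times the slope of the prefix of $A_l$ preceding the block.

**(E3)** If $A_l$ lies in a piece of $Z$, it has $O(|Z|)$ letters and only $O(B)$ discounts. Hence $|G_l|=O(|Z|)$, and $G_l$ and all $H_{l,a}$ have a common denominator $2^{O(B)}$.

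**Lemma 7 (Few Long Powers).** *For every $P$ there are $M,D$ with the following property. Write a factor $Z$ of a minimal run as a product of $m$ powers of words of length at most $P$, with $m$ least possible. Then fewer than $M$ of the exponents exceed $(Dm)^{m+1}\lg|Z|$.*

**Proof.** Apply Lemma 6 with large $C$. It suffices to bound the number $r$ of powers in the separated factorization. Suppose $r$ is large. Then there is a large set $I$ of indices that have the same $v_a=v$, and whose $i$-th blocks lie in the same piece of $Z$ for every $i$.

Take distinct $a,b\in I$. Move one copy of $v$ from $b$ to $a$, or from $a$ to $b$. By (E2), the cost changes by $\sum_l\Lambda_l\delta_l^+$ or $\sum_l\Lambda_l\delta_l^-$, where
$$\delta_l^\pm=\mu^{\pm1}(G_l\pm H)-G_l,\qquad\mu=\mu_{l,a}/\mu_{l,b},\qquad H=H_{l,a}-H_{l,b}.$$
Say that $a$ and $b$ *agree at $l$* if $H_{l,a}=H_{l,b}$ and $\mu_{l,a}G_l=\mu_{l,b}G_l$. This is an equivalence relation on $I$, and it implies $\delta_l^\pm=0$.

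*Any two indices disagree somewhere.* Otherwise both moves preserve the cost, so $v$ commutes with the factor between the two powers. Both are then powers of the primitive root of $v$, which has length at most $P$. The two original powers and everything between them form a single power, contrary to the choice of $m$. Let $l(a,b)$ be the first index at which $a$ and $b$ disagree.

*At $l=l(a,b)$, both $\delta_l^+$ and $\delta_l^-$ are nonnegative.* We first check that every $\delta_l^\pm$ is $O(|Z|)$, and is either zero or at least $d(A_l)2^{-O(B)}$ in absolute value.

- If $\mu=1$, then $\delta_l^\pm=\pm H$, and Lemma 4 applies with at most $4k$ summands.
- If $\mu\ne1$, then for some $i$ the $i$-th blocks of $a$ and $b$ lie on opposite sides of $A_l$. They lie in one piece, so $A_l$ does too, and (E3) applies.

By (E1) and the choice of $C$, a negative value at $l(a,b)$ would outweigh all later terms. This contradicts minimality.

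*Orienting the pairs.* Name $a$ and $b$ so that $\mu\le1$ at $l=l(a,b)$. The two inequalities read
$$G_l(1-\mu)/\mu\ \le\ H\ \le\ G_l(1-\mu).$$
If $\mu=1$ or $G_l=0$, then $H=0$ and the indices agree at $l$. So $\mu<1$, $G_l<0$ and $H<0$. Consequently $\mu_{l,a}<\mu_{l,b}$, and $A_l$ contains a nonempty block of $b$, say the $i$-th. Write $a\to b$. Colour the pair by $i$, by the values $(\mu',\mu'')=(\mu_{l,a},\mu_{l,b})$, and by whether $a<b$.

The number of colours is bounded, so Ramsey's theorem gives a monochromatic triangle. Its orientation is transitive, say $a\to b$, $a\to e$ and $b\to e$. We have $l(a,e)=l(b,e)$, since both locate the $i$-th block of $e$. Before this index, $a$ and $b$ agree with $e$, and hence with each other. So $l(a,b)\ge l(b,e)$, and
$$\mu''=\mu_{l(a,b),b}\le\mu_{l(b,e),b}=\mu'.$$
This contradicts $\mu'<\mu''$. □

### 3.3 Structure of Minimal Runs

Let $\kappa_P(x)$ be the least number of powers of words of length at most $P$ whose product is $x$. A set $F\subseteq E^*$ is *sparse* if there are $P,K\ge1$ such that
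$$\kappa_P(x)\le K\sqrt{\lg|x|}$$
for every factor $x$ of a word in $F$. Finite sets and the sets $y^*$ are sparse. Subsets, finite unions and concatenations of sparse sets are sparse.

**Lemma 8 (Products of Long Words).** *For every sparse $F$ there is $T$ such that the following set is sparse: the factors of minimal runs that are products of words of $F$, each of length at least $T$.*

**Proof.** Let $P,K$ be the constants of $F$, and take $M,D$ from Lemma 7. Let $F'$ consist of all factors of words in the set described. A word $x\in F'$ of length at most $T$ meets at most two of the words from $F$, so $\kappa_P(x)\le2K\sqrt{\lg|x|}$.

Define $T_0=T$ and $\lg T_{j+1}=4M^2\lg T_j$. We prove by induction that $\kappa_P(x)\le2K\sqrt{\lg T_j}$ for $x\in F'$ with $|x|\le T_j$. This gives $\kappa_P(x)\le4MK\sqrt{\lg|x|}$ on all of $F'$.

Let $g=\lfloor2K\sqrt{\lg T_j}\rfloor$. A counterexample $x$ for $j+1$ has $\kappa_P(x)>2Mg\ge M(g+1)$. Let $Z$ consist of the first $m=M(g+1)$ powers in a shortest factorization of $x$. Consecutive powers of a shortest factorization again form a shortest factorization.

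Split these $m$ powers into $M$ groups of $g+1$. By induction each group is longer than $T_j$, so it contains an exponent greater than $T_j/(P(g+1))$. Since $m=O(\sqrt{\lg T_j})$, we have $(Dm)^{m+1}\lg T_{j+1}=T_j^{o(1)}$. For large $T$ this contradicts Lemma 7. □

**Lemma 9 (Sparsity).** *The set of minimal runs is sparse.*

**Proof.** A *return loop* of $z$ is a nonempty $z$-loop $y$ such that $z$ occurs in $zy$ only as a prefix and as a suffix. No return loop is a proper prefix of another. For a set $R$ of return loops of $z$, let
$$S(R)=\{x\in R^*: zx\text{ is a factor of a minimal run}\}.$$

*Step 1: if $R$ is sparse, so is $S(R)$.* By Lemma 8, this holds after discarding the words shorter than some $T$. We add the finitely many return loops shorter than $T$ one at a time. So assume that $S(R')$ is sparse, and let $y\notin R'$ be a return loop.

A word of $S(R'\cup\{y\})$ that uses $y$ has the form
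$$x=s_0y^{a_0}s_1y^{a_1}\cdots s_qy^{a_q}s_{q+1},$$
where all $a_i\ge1$, all $s_i\in S(R')$, and $s_1,\dots,s_q$ are nonempty. Apply Lemma 8 to $F=S(R')y^*$, obtaining a threshold $T'$.

For $1\le i\le q$, the prefix property gives $ys_i\ne s_iy$. By Lemma 5, each fixed word $s$ appears boundedly often among $s_1,\dots,s_q$, since alternate appearances give disjoint copies of $ysy$. So only boundedly many $s_i$ are shorter than $T'$. Cutting there writes $x$ as a product of boundedly many words, each in $F$ or in the sparse set of Lemma 8.

*Step 2: induction on the rank.* Let $\mathcal O_\rho$ consist of the empty word and the factors of minimal runs of rank at least $\rho$. The set $\mathcal O_{k+1}$ is trivially sparse. Assume that $\mathcal O_{\rho+1}$ is sparse, and apply Lemma 8 to $F=\mathcal O_{\rho+1}E$, obtaining $T$.

List the nonempty paths of rank $\rho$ and length less than $T$ as $z_1,\dots,z_q$. Let $\mathcal K_i$ consist of the words of $\mathcal O_\rho$ that contain none of $z_{i+1},\dots,z_q$.

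From a word of $\mathcal K_0$, repeatedly remove the shortest nonempty prefix of rank $\rho$. The removed words lie in $F$ and have length at least $T$. The remainder lies in $\mathcal O_{\rho+1}$. So $\mathcal K_0$ is sparse.

Assume that $\mathcal K_{i-1}$ is sparse, and cut a word of $\mathcal K_i$ after every occurrence of $z_i$. The last part lies in $\mathcal K_{i-1}$, and the others lie in $\mathcal K_{i-1}E$. The parts between consecutive cuts are return loops of $z_i$. By Step 1, $\mathcal K_i$ is sparse.

Thus $\mathcal O_\rho=\mathcal K_q$ is sparse. The case $\rho=0$ is the lemma. □

### 3.4 Computing the Minimum

**Lemma 10 (Long Minimal Runs).** *There is $N_0$ such that, for every minimal run $w$ of length $n\ge N_0$, some rational $g$ with denominator at most $2^{\sqrt n}$ satisfies $\inf f\le g<f(w)$.*

**Proof.** Fix a large $C$. By Lemmas 9 and 6, $w$ has a $C$-separated factorization with $B=n^{o(1)}$. It contains at least one power, since $B<n$. Use (1) with $Z=w$. The only piece is the whole output, so (E3) holds for every $l$.

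Adding $t$ to all exponents gives a run of cost
$$F(t)=\sum_l\Lambda_l\mu_l^t(G_l+tH_l),\qquad\mu_l=\prod_a\mu_{l,a},\qquad H_l=\sum_aH_{l,a}\ge0.$$
Here $\mu_0=1$, and $\mu_l<1$ for $l\ge1$. By minimality,
$$0<F(-1)-F(0)=\sum_l\Lambda_l\delta_l,\qquad\delta_l=(G_l-H_l)/\mu_l-G_l.$$
All $\delta_l$ and $G_l$ have denominator $2^{O(B)}$ and absolute value at most $2^{O(B)}n$. By (E1), the first nonzero $\delta_l$, say $\delta_j$, determines the sign of the sum. So $\delta_j>0$.

Since $\delta_0=-H_0\le0$, we get $H_0=0$ and $j\ge1$. The identity $G_l(1/\mu_l-1)=\delta_l+H_l/\mu_l$ shows that $G_l\ge0$ for $1\le l<j$ and that $G_j>0$. By (E1) again, $f(w)>G_0$.

Finally, $H_0=0$ gives $F(t)\to G_0$ as $t\to\infty$, so $G_0\ge\inf f$. Take $g=G_0$. □

**Proof of Theorem 2.** For large $n$, choose a minimal run of length at most $n$ attaining $f_n$. If its length is at least $N_0$, let $g_n$ be the number from Lemma 10. Otherwise let $g_n=f_n$, whose denominator is then bounded.

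By Lemma 3 there is a computable $N\ge N_0$ such that, for all $n\ge N$, the denominator of $g_n$ is at most $2^{\sqrt n}$ and
$$\inf f\le g_n\le f_n\le\inf f+2^{-\varepsilon n},\qquad2^{-\varepsilon n}<2^{-2\sqrt{n+1}}.$$
Distinct rationals with denominators at most $2^{\sqrt{n+1}}$ differ by at least $2^{-2\sqrt{n+1}}$. Hence $g_n=g_{n+1}$ for all $n\ge N$, and $\inf f=g_N$.

The algorithm computes $f_N$ by enumeration. It returns the unique rational in $[f_N-2^{-\varepsilon N},f_N]$ with denominator at most $2^{\sqrt N}$.

If the infimum is attained, it is attained by a minimal run, which is shorter than $N_0$ by Lemma 10. So it is attained exactly when it equals $f_N$. □

## 4 Unrestricted Scaling

**Theorem 11 (Min-Cost for the Inc-Scale Model).** *No algorithm distinguishes $\inf f=0$ from $\inf f\ge1$ for functions $f$ given by SSTTs with 21 registers, additive constants $0$ and $1$, and scaling factors $2$ and $1/2$.*

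Thus the infimum cannot be approximated within any factor. After rescaling, it cannot be approximated within any additive error either.

### 4.1 Counter Systems

A *counter system* has finitely many integer counters, initially $0$, and no control states. Each letter adds a fixed vector to the counters and then *inspects* a fixed subset of them. At the end of the word, all counters are inspected. The *margin* of a word is the least value seen by an inspection.

We reduce from the following problem, which is undecidable by Rote [14, Theorem 2(a)]. The input consists of four rational column-stochastic $6\times6$ matrices $M_a$, a rational distribution $\pi$, and a rational vector $\varphi\in[0,1]^6$. The instance is *positive* if $\varphi\cdot M_w\pi>1/2$ for some word $w=a_1\cdots a_\ell$, where $M_w=M_{a_\ell}\cdots M_{a_1}$.

**Lemma 12 (Margins).** *From such an instance one can construct a system with 21 counters and the following properties. If the instance is positive, then for every $N\ge1$ some word of length $O(N)$ has margin at least $N$. Otherwise every word has margin at most $0$.*

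**Proof.** Let $g=\varphi+(1,\dots,1)$, so the question is whether $g\cdot M_w\pi>3/2$ for some $w$. There are nine *modes*: the pairs $(a,b)$ with $a$ a matrix index and $b\in\{0,1\}$, and a mode $\star$. The counters are two 6-vectors $X^0,X^1$ and an *account* $D_q$ for each mode $q$. The letters are listed below, with $e_i$ the unit vectors. Multiplying all effects by a common denominator makes them integral.

| Letter | Effect | Mode |
|---|---|---|
| buy | add $\pi$ to $X^b$ and $-3$ to $D_q$ | none |
| buy | add $e_i$ to $X^b$ and $-4$ to $D_q$ | none |
| shift | add $1$ to $D_q$ and $-2$ to $D_{q'}$ | none |
| move | add $-e_i$ to $X^b$ and $2M_ae_i$ to $X^{1-b}$ | $(a,b)$ |
| pay | add $-e_i$ to $X^b$ and $2g_i$ to $D_\star$ | $\star$ |

A letter of mode $q$ inspects every counter except $D_q$. Letters without a mode inspect nothing.

*Positive instances.* Let $w=a_1\cdots a_\ell$ be a witness. Put $q_j=(a_j,(j-1)\bmod2)$ and $q_{\ell+1}=\star$. Using buys and shifts charged to $D_{q_1}$, raise every other counter to $N$. Then buy $S$ copies of $\pi$ into $X^0$, charged to the same account. Now $D_{q_1}=N-\Delta$ with $\Delta=3S+O(N)$.

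For $j=1,\dots,\ell$, move the entire excess over $N$ to the other vector in mode $q_j$. Then apply shifts charged to $D_{q_{j+1}}$ until $D_{q_j}=N$. At the end, pay with the entire excess. This leaves
$$D_\star=N+2^\ell(2S\,g\cdot M_w\pi-\Delta).$$
Let $S$ be a large constant multiple of $N$ that makes all amounts integral. Then every inspection sees at least $N$, and the length is $O(N)$.

*Negative instances.* For $x\ge0$ let $V(x)=\sup_wg\cdot M_wx$. This function is subadditive and homogeneous. It satisfies $V(M_ax)\le V(x)$ and $g\cdot x\le V(x)$. Each vector $v$ on sale has price at least $2V(v)$.

For $0\le z\le x$, stochasticity gives $V(x-z)\le2\|x-z\|_1$ and $V(x)\ge V(z)+\|x-z\|_1$. Therefore
$$V(x-z)+2V(z)\le2V(x).\tag{2}$$

Suppose a word has positive margin. Group its inspecting letters into maximal sequences of equal mode, and cut the word after the last letter of each group. Count the start as a cut too. At each cut, all counters are nonnegative except possibly one account $D_q$, where $q$ differs from the next mode. We claim that at each cut
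$$\Phi=V(X^0)+V(X^1)+\sum_rD_r\le0.$$

This holds at the start. Consider the segment from one cut to the next, with primes denoting final values. Let $\beta$ be the total price of its purchases, and $\eta$ the total added by its payments.

Put $\Psi=D_q+\sum_rD_r$. Initially $\Psi\le2\sum_rD_r$, since the other accounts are nonnegative. Shifts do not increase $\Psi$. Purchases lower it by at least $\beta$. Payments raise it by $\eta$, because they occur only if $q\ne\star$. Finally $D'_q>0$, since the last letter inspects it. Hence
$$\sum_rD'_r\le2\sum_rD_r-\beta+\eta.$$

Let $Y^b$ be $X^b$ plus its purchases. If the mode is $(a,b)$, the final vectors are $Y^b-z$ and $Y^{1-b}+2M_az$, with $0\le z\le Y^b$. If the mode is $\star$, they are $Y^b-z^b$ with $0\le z^b\le Y^b$, and $\eta=2g\cdot(z^0+z^1)$. In both cases (2) gives
$$V(X'^0)+V(X'^1)+\eta\le2V(Y^0)+2V(Y^1)\le2V(X^0)+2V(X^1)+\beta.$$
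Adding the last two displays yields $\Phi'\le2\Phi$, which proves the claim.

After the last cut only buys and shifts remain, and they do not increase $\Phi$. But at the end all counters are positive, so $\Phi>0$. This is a contradiction. □

### 4.2 Decision Problems

**Proof of Theorem 11.** Use one register $x_j$ for each counter, initially $1$, and read the word in reverse. On a letter with effect $e$, perform
$$x_j:=2^{-e_j}(x_j+\tau_j),\tag{3}$$
where $\tau_j$ is $1$ if the letter inspects counter $j$, and $0$ otherwise. Output $\sum_jx_j$.

The output is the sum of $2^{-v}$ over the values $v$ seen by all inspections. For a word of length $n$ and margin $m$, it lies between $2^{-m}$ and $21(n+1)2^{-m}$. By Lemma 12, the infimum is $0$ for positive instances and at least $1$ otherwise.

An SSTT stores the number $x_j$ as a term for the translation $t\mapsto t+x_j$. Then (3) is the copyless update
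$$x_j:=*\big(x_j[+(*(?,2^{e_j}),\tau_j)],\,2^{-e_j}\big),$$
and the output is $x_1[x_2[\cdots x_{21}[0]\cdots]]$. Each power of $2$ is written as repeated scaling by $2$ or $1/2$. A start symbol initializes the registers to $+(?,1)$. □

The automaton (3) has one state, and its registers do not interact. It is an *Independent-CRA* in the sense of [4]. The *zero isolation problem* asks whether the infimum of a function is positive.

**Corollary 13 (Zero Isolation and Boundedness).** *Zero isolation over $(\mathbb Q_{\ge0},+,\times)$ is undecidable for Independent-CRAs with 21 registers. Hence it is undecidable for copyless linear CRAs and for linearly ambiguous weighted automata. It is also undecidable whether a copyless CRA over $(\mathbb Z,\min,+c)$ is bounded from above.*

**Proof.** The first claim was just proved. The sum over inspections is computed by a weighted automaton with one accepting run per inspection, which is linearly ambiguous.

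For the last claim, start the registers at $0$ and replace (3) by $x_j:=\min(x_j,0)+e_j$ if $j$ is inspected, and by $x_j:=x_j+e_j$ otherwise. Then $\min_jx_j$ is the margin. □

## 5 Global Discounts

As shown in [1], minimizing a global-discount CRA is a path problem on the graph of state–register pairs. Each edge has a cost $c_e\ge0$ and a factor $d_e\in[0,1]$, and a walk from source to sink costs
$$\Big(\sum_ec_e\Big)\prod_ed_e.$$
We use this closed form, as does the proof in [1]. (For positive factors, the update rule stated there agrees with it after renaming $c/d$ as $c$.) Conversely, every such graph is a one-register CRA over the alphabet of its edges. Let $n$ be the number of vertices and edges.

ETH states that 3-SAT with $N$ variables cannot be solved in time $2^{o(N)}$. It implies the same for 3-colouring graphs with $N$ vertices [10].

**Theorem 14 (Min-Cost for Global Discounts).**

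*(a) The infimum can be computed with $n^{O(\log n)}$ arithmetic operations on numbers of polynomial length.*

*(b) Under ETH, no algorithm decides in time $n^{o(\log n)}$ whether the minimum is at most a given $K$. This holds already for acyclic graphs with constants of $O(\log^2n)$ bits.*

### 5.1 Upper Bound

Part (a) adapts Gusfield's doubling argument [9], and we include it for completeness.

**Proof of Theorem 14(a).** Discard the edges that lie on no source–sink walk. If some factor is $0$, or some cycle has a factor below $1$, the infimum is $0$. Otherwise a simple path is optimal.

Represent a walk by its total cost and total factor $(C,D)$. Among the pairs of walks from $u$ to $v$ with at most $2^j$ edges, let $\mathcal E_j(u,v)$ contain those that minimize $D(C+t)$ for some $t>0$.

If $(C_1+C_2,D_1D_2)$ is optimal for $t$, its two halves are optimal for $t+C_2$ and $t+C_1$. So $\mathcal E_{j+1}$ is obtained by combining pairs from $\mathcal E_j$ and keeping the lines on the lower envelope. For $j=\lceil\log_2n\rceil$, letting $t\to0$ shows that the answer is the least product $CD$ in the source–sink set.

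It remains to bound the sizes. The function $\ln(C+t)+\ln D$ is strictly concave in $C$ and linear in $\ln D$. So each pair in $\mathcal E_j(u,v)$ gives a vertex of the convex hull of the points $(C,\ln D)$. A hull at level $j+1$ is the hull of at most $n$ Minkowski sums of two hulls at level $j$. The largest number of vertices therefore grows by a factor of at most $2n$ per level, and stays $n^{O(\log n)}$. □

### 5.2 Lower Bound

A *constraint system* has variables $x_0,\dots,x_{m-1}$ ranging over $\{0,\dots,B-1\}$ and a constraint $(x_i,x_j)\in R_{ij}$ for each $i<j$.

**Lemma 15 (Paths Above a Parabola).** *From a constraint system one can construct, in time $2^{O(m)}B^{O(1)}$, a layered acyclic graph with integer edge weights $a_e,b_e$ of absolute value $(2^mB)^{O(m)}$, with the following properties. Every source–sink path has $\ell=2^m-1$ edges, and its total weights satisfy $a\ge b^2$. Some path has $a=b^2$ if and only if the system is satisfiable.*

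**Proof.** Write each position $p\in\{1,\dots,\ell\}$ as $2^jo$ with $o$ odd. Its *level* is $j$. Its sign $\sigma_p$ is $1$ if $o\equiv1\pmod4$, and $-1$ otherwise. For $0<r<2^j$, the positions $p-r$ and $p+r$ have the same level as $r$, and opposite signs.

A path will choose a value $z_p\in\{0,\dots,B-1\}$ at each position. Positions of level $j$ are meant to carry $x_j$. Call a level *constant* if all its positions carry the same value. Let $h_p=\sum_{q\le p}\sigma_qz_q$.

For $p$ of level $j$ and $i<j$, define
$$\pi_{p,i}=\sigma_p\big(h_{p+2^i-1}\,z_{p+2^i}-h_{p-2^i}\,z_{p-2^i}\big).$$
Always $|\pi_{p,i}|\le2^{m+1}B^2$. If levels $0,\dots,i$ are constant, the terms at $p\pm r$ cancel for $0<r<2^i$. Then $h_{p+2^i-1}-h_{p-2^i}=\sigma_pz_p$, and so
$$\pi_{p,i}=x_iz_p,\tag{4}$$
where $x_i$ is the value of level $i$.

Let $\mathbb E_j$ denote the average over the positions $p$ of level $j$. Put $Q=m^22^{3m+3}B^2$ and $\omega_j=2^mQ^{m-j}$. Define
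$$b=\sum_j\omega_j\,\mathbb E_jz_p,\qquad a=\sum_j\omega_j^2\,\mathbb E_jz_p^2+2\sum_{i<j}\omega_i\omega_j\,\mathbb E_j\pi_{p,i}.$$
Level $j$ has $2^{m-1-j}$ positions, so all coefficients are integers. With $\mathrm{Var}_j$ the variance of the values on level $j$,
$$a-b^2=\sum_j\omega_j^2\,\mathrm{Var}_j+2\sum_{i<j}\omega_i\omega_j\big(\mathbb E_j\pi_{p,i}-\mathbb E_iz_p\cdot\mathbb E_jz_p\big).$$

If all levels are constant, this is $0$ by (4). Otherwise let $s$ be the first nonconstant level, so that $\mathrm{Var}_s\ge4^{-m}$. The cross terms with $i<s$ vanish by (4). The remaining ones have total absolute value at most
$$m^22^{m+2}B^2\omega_s^2/Q=\tfrac12\,4^{-m}\omega_s^2.$$
So $a>b^2$.

The vertices of the graph are the triples $(p,h,y)$ with $0\le p\le\ell$, $|h|\le2^mB$ and $0\le y<B$. The source is $(0,0,0)$, and the last layer is merged into the sink. Choosing $z_p=z$ leads from $(p-1,h,y)$ to $(p,h+\sigma_pz,y')$, where $y'=z$ if $p$ is a power of $2$, and $y'=y$ otherwise. If $2^j<p<2^{j+1}$ and $p$ has level $i$, this edge is present only when $(z,y)\in R_{ij}$.

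Every monomial in $a$ and $b$ is determined by a single triple $(p,h_{p-1},z_p)$. Hence $a$ and $b$ are sums of edge weights. Position $2^j+2^i$ checks $R_{ij}$, so the paths with all levels constant correspond exactly to the satisfying assignments. □

**Proof of Theorem 14(b).** Split the vertices of an $N$-vertex graph into $m=\lceil\sqrt N\rceil$ groups of size at most $m$. Then 3-colourability is a constraint system with $B=3^m$, in which $x_i$ encodes a colouring of group $i$. Lemma 15 gives a graph of size $n=2^{\Theta(m)}$. Choose an integer $U=2^{O(m^2)}$ that bounds $\ell$, $\sum|a_e|$ and $\sum|b_e|$ on every path.

Let $T=C_0U^4$ for a large absolute constant $C_0$. For an edge entering layer $p$, set
$$c_e=T+\ell b_e,\qquad d_e=\frac p{p+1}(1+\xi_e),\qquad\xi_e=-\frac{b_e}T+\frac{a_e+b_e^2}{2T^2}.$$
Then $c_e>0$, and $0<d_e<1$ because $|\xi_e|<1/\ell$.

A path costs $K_0(1+b/T)\prod_e(1+\xi_e)$, where $K_0=\ell T/(\ell+1)$. Taylor expansion gives
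$$\ln(1+\xi_e)=-\frac{b_e}T+\frac{a_e}{2T^2}+O\Big(\frac{U^3}{T^3}\Big),\qquad\ln\Big(1+\frac bT\Big)=\frac bT-\frac{b^2}{2T^2}+O\Big(\frac{U^3}{T^3}\Big).$$
Summing over the path,
$$\ln\frac{\text{cost}}{K_0}=\frac{a-b^2}{2T^2}+O\Big(\frac{U^4}{T^3}\Big).$$
For large $C_0$ the error is at most $1/(16T^2)$. Since $a-b^2$ is a nonnegative integer, the cost is at most $K=K_0(1+1/(4T^2))$ exactly when $a=b^2$.

All constants have $O(m^2)=O(\log^2n)$ bits. An $n^{o(\log n)}$ algorithm would decide 3-colourability in time $2^{o(m^2)}=2^{o(N)}$. □

**Corollary 16 (Stochastic Shortest Paths).** *Consider acyclic graphs with independent Gaussian edge lengths. Under ETH, no $n^{o(\log n)}$ algorithm finds a path that maximizes the probability of meeting a deadline, or one that minimizes mean plus standard deviation.*

**Proof.** With $T$ as above, give edge $e$ mean $T/\ell-b_e$ and variance $T^2/\ell+2Tb_e+a_e$. Both are positive. A path has mean $T-b$ and variance $(T+b)^2+(a-b^2)$. The deadline $2T$ lies at least one standard deviation above the mean exactly when $a=b^2$. □

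## 6 Related Work

**Cost Register Automata.** The models and the two min-cost questions come from [1]. A third question of that paper, equivalence of copyless min-plus CRAs, was shown undecidable by Almagor et al. [2]. They left open the boundedness problem answered in Corollary 13. We know of no earlier decision procedure for the class in Theorem 2.

**Transducers and Exchange Arguments.** Flows and the pumping of idempotent loops are standard tools for streaming transducers; see, for example, [6]. Comparing the two orders of a pair of affine maps is the usual exchange argument in composition ordering [11]. Section 3 applies it when one exchange affects several places in the output.

**Zero Isolation.** Czerwiński et al. [4] proved zero isolation decidable for Independent-CRAs with three registers, assuming Schanuel's conjecture, and undecidable for nonlinear copyless CRAs. They left open the independent, copyless linear and polynomially ambiguous cases. The passage between margins and sums of exponentials is theirs, and counters also appear in exponents in the undecidability proofs of [5]. The new ingredient here is Lemma 12, which produces an unbounded gap without control states.

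**Parametric Shortest Paths.** Gusfield [9] bounded the number of parametric shortest paths by $n^{O(\log n)}$. Nikolova et al. [13] used this for stochastic routing, and [8] gives such a bound for compositions of affine maps. Carstensen [3] and Mulmuley and Shah [12] showed that the count is tight, and Gajjar and Radhakrishnan [7] did so for planar graphs. These counts limit algorithms that enumerate all such paths, but do not rule out other polynomial algorithms. Lemma 15 borrows from these constructions the idea of storing a running sum of digits and rereading the coarser digits around each finer one. It adds the exact parabola and the encoding of constraints.

## 7 Conclusions

The table summarizes the results on the min-cost problem.

| Model | In [1] | This paper |
|---|---|---|
| Regular, nonnegative costs, factors in $[0,1]$ | Solved for past, future and global discounts | Infimum rational and computable |
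| Regular, unrestricted scaling | Open | Undecidable and inapproximable |
| Global discounts | NP, pseudo-polynomial | $n^{\Theta(\log n)}$ under ETH |

Three questions remain. First, the algorithm of Theorem 2 comes with no useful time bound, and the complexity of that problem is open. Second, Lemmas 3, 7 and 10 use nonnegative increments, and we do not settle the case of signed increments with factors in $[0,1]$. Third, we do not know the least number of registers for which Theorem 11 holds.

## References

1. R. Alur, L. D'Antoni, J. V. Deshmukh, M. Raghothaman, Y. Yuan. Regular functions, cost register automata, and generalized min-cost problems. arXiv:1111.0670, 2011.
2. S. Almagor, M. Cadilhac, F. Mazowiecki, G. A. Pérez. Weak cost register automata are still powerful. arXiv:1804.06336, 2018.
3. P. J. Carstensen. *The Complexity of Some Problems in Parametric Linear and Combinatorial Programming*. PhD thesis, University of Michigan, 1983.
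4. W. Czerwiński, E. Lefaucheux, F. Mazowiecki, D. Purser, M. A. Whiteland. The boundedness and zero isolation problems for weighted automata over nonnegative rationals. In *LICS*, 2022.
5. L. Daviaud, M. Jurdziński, R. Lazić, F. Mazowiecki, G. A. Pérez, J. Worrell. When are emptiness and containment decidable for probabilistic automata? *J. Comput. Syst. Sci.*, 2021.
6. E. Filiot, I. Jecker, C. Löding, A. Muscholl, G. Puppis, S. Winter. Finite-valued streaming string transducers. arXiv:2405.08171, 2024.
7. K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. In *FOCS*, 2019.
8. K. Gajjar, G. Varma, P. Chatterjee, J. Radhakrishnan. Generalized parametric path problems. In *UAI*, 2021.
9. D. Gusfield. *Sensitivity Analysis for Combinatorial Optimization*. PhD thesis, University of California, Berkeley, 1980.
10. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
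11. Y. Kawase, K. Makino, K. Seimi. Optimal composition ordering problems for piecewise linear functions. *Algorithmica*, 2018.
12. K. Mulmuley, P. Shah. A lower bound for the shortest path problem. *J. Comput. Syst. Sci.*, 2001.
13. E. Nikolova, J. A. Kelner, M. Brand, M. Mitzenmacher. Stochastic shortest paths via quasi-convex maximization. In *ESA*, 2006.
14. G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.
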